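\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tu}{\mathbb{T}}
\newcommand{\sing}{\mathcal Z}
\newcommand{\cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Essential self-adjointness at tangency points and the Boscain--Laurent conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boscain and Prandi proved that the Laplace--Beltrami operator of the metric $dx^2+|x|^{-2\alpha}d\theta^2$ is essentially self-adjoint exactly when $\alpha\notin(-3,1)$. We show that the same range governs, in every dimension and without symmetry, the sub-Laplacians whose measure has order $\alpha$ along a hypersurface. Characteristic (tangency) points, which the earlier criteria exclude, are allowed. We then prove that the Laplace--Beltrami operator of every complete almost-Riemannian surface is essentially self-adjoint, whatever its singular set. Finally, we show that the Boscain--Laurent conjecture on quantum confinement is true in dimension two and false in every higher dimension. The counterexamples are compact and of step two, and their singular set is a hypersurface without characteristic points. From dimension four on they are almost-Riemannian.
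\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth function on the cylinder $\R\times\Tu$ and let $\alpha\in\R$. Outside $\sing=\{f=0\}$, the vector fields
\begin{equation}\label{eq:frame}
X_1=\partial_x,\qquad X_2=|f(x,\theta)|^\alpha\partial_\theta
\end{equation}
are an orthonormal frame for the metric $dx^2+|f|^{-2\alpha}d\theta^2$, whose area is $|f|^{-\alpha}dx\,d\theta$. The choice $f=x$ gives the conic and anticonic surfaces of Boscain and Prandi \cite{BP}. For a general $f$ the variables do not separate. Moreover, $X_1$ may be tangent to $\sing$, as in the local model $f=\theta-x^2$, and $\sing$ need not be a curve.

We work in the following setting, which contains \eqref{eq:frame} for $\alpha\ge1$. Let $N$ be a connected smooth manifold of dimension $n$, let $\sing\subset N$ be closed, and put $M=N\setminus\sing$. Let $X_1,\dots,X_m$ be locally Lipschitz vector fields on $N$ which are smooth and bracket generating on $M$. Given a measure $\omega$ on $M$ with smooth positive density, we set
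\[
\nabla u=(X_1u,\dots,X_mu),\qquad \Delta=\sum_{i=1}^m\big(X_i^2+(\dive_\omega X_i)X_i\big).
\]
We regard $\Delta$ as an operator on $L^2(M,d\omega)$ with domain $C_c^\infty(M)$. It depends on the fields only through the quadratic form $|\nabla u|^2$.

\begin{defn}
The structure is \emph{complete} if there is a proper, locally Lipschitz function $R:N\to[0,\infty)$ with $|\nabla R|$ bounded. It is \emph{sub-Riemannian} if the $X_i$ are smooth and bracket generating on all of $N$. It is \emph{almost-Riemannian} if it is sub-Riemannian and, near each point, $|\nabla u|^2$ can be written using exactly $n$ smooth vector fields.
\end{defn}

Completeness holds if $N$ is compact, and it holds for \eqref{eq:frame}. In the sub-Riemannian case it follows from completeness of the Carnot--Carath\'eodory distance \cite[Section~7]{Str}. We refer to \cite{ABB,ABS} for background.

\subsection{The problem}

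When $\Delta$ is essentially self-adjoint, the heat and Schr\"odinger equations need no boundary condition at $\sing$, and their solutions cannot pass from one component of $M$ to another. If $\sing$ is a hypersurface, a point of $\sing$ is called \emph{characteristic}, or a \emph{tangency point}, when all the $X_i$ are tangent to $\sing$ there. We address two questions.

\begin{enumerate}
\item[(Q1)] For $f=x$, essential self-adjointness holds if and only if $\alpha\notin(-3,1)$, by the main theorem of \cite{BP}. Does this range persist for a general measure of order $\alpha$ along a hypersurface, characteristic points included?
\item[(Q2)] Take a complete sub-Riemannian structure, with its equiregular region as $M$ and its intrinsic (Popp) measure as $\omega$. Is $\Delta$ always essentially self-adjoint?
\end{enumerate}

Where the fields span the tangent space, the intrinsic measure is the Riemannian volume and $\Delta$ is the Laplace--Beltrami operator. Boscain and Laurent \cite{BL} conjectured a positive answer to (Q2) for structures that are rank-varying or non-equiregular on a hypersurface. See also the formulations in \cite{PRS,FPR}.

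\subsection{Essential self-adjointness}

The conjecture is proved in \cite{BL} for compact orientable almost-Riemannian surfaces of step two, which have no tangency points. Prandi, Rizzi and Seri \cite{PRS} proved it for regular almost-Riemannian structures of any dimension, and Franceschi, Prandi and Rizzi \cite{FPR} for Popp-regular sub-Riemannian ones. In both papers $\sing$ is a compact hypersurface without characteristic points, along which the measure has constant order. Further extensions of \cite{BP}, also without characteristic points, are in \cite{GMP,BQ}.

The criteria of \cite{PRS,FPR} need the distance from $\sing$ to be $C^2$ near $\sing$. This fails at characteristic points, and that case is left open in \cite{FPR2}. On generic surfaces with tangency points, Beschastnyi \cite{Bes} determined the closure of $\Delta$ perturbed by an inverse square potential, by a method that does not cover $\Delta$ itself.

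\subsubsection{Measures of constant order}
We say that $\omega$ has \emph{order $\alpha$} at $q\in\sing$ if there are coordinates $(x,y)\in\R\times\R^{n-1}$ around $q$ in which
\begin{equation}\label{eq:order}
\sing=\{x=0\},\qquad d\omega=|x|^{-\alpha}e^{2\varphi}\,dx\,dy,\qquad \varphi\text{ Lipschitz}.
\end{equation}
If $\omega$ has an order at every point of $\sing$, this order is constant on each component of $\sing$. Our first result, proved in Section~\ref{sec:hyp}, answers (Q1).

\begin{thm}\label{thm:order}
Assume that the structure is complete and that $\omega$ has an order at every point of $\sing$. Then $\Delta$ is essentially self-adjoint if and only if the order satisfies $\alpha\notin(-3,1)$ on every component of $\sing$ that contains a non-characteristic point.
\end{thm}

Nothing is assumed on the size or the shape of the characteristic set. In particular, the self-adjointness theorems of \cite{PRS,FPR} for regular and Popp-regular structures remain true when $\sing$ has characteristic points or is not compact. This covers the generic almost-Riemannian structures of dimension two and three \cite{ABS,BCGM}, for which $\det(X_1,\dots,X_n)$ vanishes transversally.

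\begin{rmk}
Theorem~\ref{thm:order} contains the case $\alpha\ge1$ of \cite{BP}. The cones of \cite{BP} have the same measures as in \eqref{eq:order}, but their frames are unbounded near $\sing$, so they are not special cases of it.
\end{rmk}

\subsubsection{Surfaces}
In dimension two the assumption on the order can be dropped. The following is proved in Section~\ref{sec:surf}.

\begin{thm}\label{thm:surf}
Consider a complete structure on a surface. Let $\sing$ be the set where the $X_i$ do not span the tangent plane, and let $\omega$ be the Riemannian area. Then $\Delta$ is essentially self-adjoint in each of the following cases:
\begin{enumerate}
\item[(i)] the structure is almost-Riemannian;
\item[(ii)] the structure is sub-Riemannian and $\sing$ is an embedded one-dimensional submanifold;
\item[(iii)] near each point of $\sing$ the metric has the form $dx^2+|f(x,y)|^{-2\alpha}dy^2$, where $\alpha\ge1$ and $f$ is a smooth function whose zeros have finite order in $x$.
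\end{enumerate}
\end{thm}

In (i) and (iii) the singular set is unrestricted: it may have crossings, cusps or isolated points, or be a Cantor set. By \cite{BP}, the threshold $\alpha=1$ in (iii) cannot be lowered.

\subsubsection{Higher dimensions}
Neither (i) nor (ii) extends beyond surfaces, as we show in Section~\ref{sec:counter}.

\begin{thm}\label{thm:counter}
Let $n\ge3$. There are structures of the following kinds on $\Tu^n$, Riemannian exactly outside $\sing$, whose Laplace--Beltrami operator is not essentially self-adjoint.
\begin{enumerate}
\item[(i)] A sub-Riemannian structure of step two for which $\sing$ is an embedded hypersurface without characteristic points. It is almost-Riemannian if $n\ge4$. The set $M$ has two components $M^\pm$, and for some self-adjoint extension the Schr\"odinger evolution does not preserve $L^2(M^+,d\omega)$.
\item[(ii)] An almost-Riemannian structure of finite volume for which $\sing$ is the product of a Cantor set and $\Tu^{n-3}$.
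\end{enumerate}
\end{thm}

Thus the conjecture of \cite{BL} holds for $n=2$ and fails for every $n\ge3$. In the examples (i) with $n=3,4$, the volume has order $1$ at all points of $\sing$ except one. Hence the assumption of Theorem~\ref{thm:order} cannot be dropped even at a single point.

For complete sub-Riemannian structures that are Riemannian exactly outside $\sing$, the answer to (Q2) is summarized below.

\begin{center}
\begin{tabular}{l|c|c|c}
 & $n=2$ & $n=3$ & $n\ge4$\\ \hline
$\sing$ a hypersurface, volume of locally constant order & yes & yes & yes\\ \hline
$\sing$ a hypersurface & yes & no & no\\ \hline
almost-Riemannian & yes & no & no\\ \hline
almost-Riemannian and $\sing$ a hypersurface & yes & open & no\\ \hline
\end{tabular}
\end{center}

\smallskip
One entry remains open because our example (i) on $\Tu^3$ uses four vector fields. We do not discuss compactness of the resolvent, which \cite{BL,PRS,FPR} also obtain under their assumptions.

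\subsection{Structure of the paper}

Section~\ref{sec:sa} reduces essential self-adjointness to a local property, and then checks this property at non-characteristic points, at characteristic points, and at the degenerate points of surfaces. Section~\ref{sec:counter} is independent of it and contains the counterexamples. A normal form for surfaces is derived in Appendix~\ref{app:normal}.

\section{Self-adjointness}\label{sec:sa}

\subsection{Preliminaries}

Functions are real-valued, $\|\cdot\|$ is the norm of $L^2=L^2(M,d\omega)$, and $H^1_0$ is the closure of $C_c^\infty(M)$ for the norm $(\|w\|^2+\|\nabla w\|^2)^{1/2}$. If $\phi$ is locally Lipschitz on $M$ with $\phi$ and $\nabla\phi$ bounded, multiplication by $\phi$ is continuous on $H^1_0$. If $g$ is smooth and positive on an open subset of $M$, expanding $\|\nabla w-w\nabla\log g\|^2\ge0$ gives the classical inequality
\begin{equation}\label{eq:ground}
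\int\frac{-\Delta g}{g}\,w^2\,d\omega\le\|\nabla w\|^2
\end{equation}
for test functions $w$ supported in that subset.

Since $\Delta$ is real and non-positive, it is essentially self-adjoint if and only if the problem
\begin{equation}\label{eq:def}
\Delta u=u\ \text{ in the sense of distributions on }M,\qquad u\in L^2,
\end{equation}
has only the zero solution \cite[Theorem~X.26]{RS}. Solutions are smooth on $M$ by \cite{Hor}. Throughout this section we fix a solution $u$, and constants may depend on it.

\begin{defn}
The \emph{obstruction set} $K$ of $u$ is the set of $q\in N$ for which there is no compactly supported Lipschitz function $\chi$ on $N$ with $\chi(q)\ne0$ and $\chi u\in H^1_0$.
\end{defn}

The set $K$ is closed and contained in $\sing$.

\begin{lem}\label{lem:cacc}
Let $\phi\ge0$ be a continuous, compactly supported function on $N$ that vanishes on $K$. Assume that on $\{\phi>0\}$ it is locally Lipschitz, with $\nabla\phi$ bounded. Then $\phi u\in H^1_0$ and
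\begin{equation}\label{eq:cacc}
\|\nabla(\phi u)\|^2+\|\phi u\|^2\le\int u^2|\nabla\phi|^2\,d\omega .
\end{equation}
In particular, if the structure is complete and $K=\varnothing$, then $u=0$.
\end{lem}

\begin{proof}
Suppose first that $\phi$ is Lipschitz and supported in $N\setminus K$. A partition of unity shows that $\phi u\in H^1_0$ and that $\nabla u$ is square integrable near $\supp\phi$. We can therefore test \eqref{eq:def} with $\phi w$ for any $w\in H^1_0$. The choice $w=\phi u$ gives \eqref{eq:cacc} with equality. In general, apply this to $(\phi-\eps)_+$ and let $\eps\to0$, using weak compactness in $H^1_0$. For the last statement take $\phi=(1-R/j)_+$ and let $j\to\infty$.
\end{proof}

The next lemma is a local version of the argument of \cite{NN,PRS,FPR}, which combines a Hardy inequality with an Agmon estimate. The term $W^{3/2}$ pays for the localization.

\begin{lem}\label{lem:agmon}
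Let $U\subset N$ be open. Let $\rho\ge0$ be continuous on $U$, positive on $U\cap M$ and zero on $U\cap K$. Assume that on $\{\rho>0\}$ it is locally Lipschitz, with $\nabla\rho$ bounded, and put $W=|\nabla\rho|/\rho$. Suppose that, for some $c,C>0$,
\begin{equation}\label{eq:hardy}
\int\big(W^2+cW^{3/2}\big)w^2\,d\omega\le\|\nabla w\|^2+C\|w\|^2,\qquad w\in C_c^\infty(U\cap M).
\end{equation}
Then $K\cap U=\varnothing$.
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$, and let $\phi=\zeta^2\eta$ with $\eta=\min(\rho/\eps,1)$. We have $|\nabla\phi|\le\eta(\zeta^2W\mathbf 1_{\{\rho<\eps\}}+C\zeta)$. Young's inequality gives $2C\zeta^3W\le c\,\zeta^4W^{3/2}+C'$. Hence, with a constant independent of $\eps$,
\begin{equation}\label{eq:gradphi}
|\nabla\phi|^2\le\phi^2\big(W^2\mathbf 1_{\{\rho<\eps\}}+cW^{3/2}\big)+C .
\end{equation}
By Lemma~\ref{lem:cacc} we have $\phi u\in H^1_0$, and \eqref{eq:hardy} extends to $w=\phi u$ by Fatou's lemma. Thus
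\[
\int\big(W^2+cW^{3/2}\big)\phi^2u^2d\omega\le\int u^2|\nabla\phi|^2d\omega+C\le\int\big(W^2\mathbf 1_{\{\rho<\eps\}}+cW^{3/2}\big)\phi^2u^2d\omega+C .
\]
The middle term is finite, so we may cancel and obtain $\int_{\{\rho\ge\eps\}}W^2\zeta^4u^2d\omega\le C$. Therefore $W\zeta^2u\in L^2$. Now \eqref{eq:cacc} and \eqref{eq:gradphi} show that $\phi u$ stays bounded in $H^1_0$ as $\eps\to0$. It follows that $\zeta^2u\in H^1_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{sec:hyp}

In this subsection $U$ is a small coordinate neighborhood in which \eqref{eq:order} holds. The characteristic points are those where $x=0$ and $\nabla x=0$. Since $\varphi$ and the fields are Lipschitz,
\begin{equation}\label{eq:deltax}
\Delta x=-\alpha\,\frac{|\nabla x|^2}{x}+O(1).
\end{equation}
Taking $g=|x|^{(1+\alpha)/2}$ in \eqref{eq:ground}, we get
\begin{equation}\label{eq:hardyx}
\int\left(\frac{(1+\alpha)^2}{4}\,\frac{|\nabla x|^2}{x^2}-\frac{C}{|x|}\right)w^2\,d\omega\le\|\nabla w\|^2,\qquad w\in C_c^\infty(U\cap M).
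\end{equation}

\begin{lem}\label{lem:nonchar}
If $\alpha\notin(-3,1)$, every point of $K\cap U$ is characteristic. Moreover,
\begin{equation}\label{eq:apriori}
\chi\,\big(|x|^{1/2}+|\nabla x|\big)\,|\nabla u|\in L^2\qquad\text{for all }\chi\in C_c^\infty(U).
\end{equation}
\end{lem}

\begin{proof}
Near a non-characteristic point, $|\nabla x|$ is bounded below. Take $\rho=|x|e^{-\sqrt{|x|}}$, so that $W^2\le|\nabla x|^2(x^{-2}-\frac12|x|^{-3/2})$ for small $x$. Since $(1+\alpha)^2\ge4$, inequality \eqref{eq:hardyx} implies \eqref{eq:hardy} on a small neighborhood of the point. The first statement follows from Lemma~\ref{lem:agmon}.

Consequently, $d=(|x|+|\nabla x|^2)^{1/2}$ vanishes on $K\cap U$. The functions $X_ix$ are Lipschitz, so $|\nabla(d^2)|\le C|\nabla x|\le Cd$, and $\nabla d$ is bounded. Lemma~\ref{lem:cacc} with $\phi=|\chi|d$ gives \eqref{eq:apriori}.
\end{proof}

At a characteristic point \eqref{eq:hardyx} is of no use. There we regularize $u$ in the spirit of Friedrichs \cite{Fri}, with a mollifier that is one-sided in $x$. The side is chosen so that the singular term, which comes from differentiating $|x|^{-\alpha}$, has a good sign, as in a Rellich identity.

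Let $\Lambda$ be the Fourier multiplier $|\xi|$ on $\R^{n-1}$. We use Calder\'on's commutator theorem \cite{Cal}: for a Lipschitz function $a$, the operator $[\Lambda,a]$ is bounded on $L^2(\R^{n-1})$, with norm at most $C_n\operatorname{Lip}(a)$.

\begin{prop}\label{prop:char}
If $\alpha\notin(-3,1)$, then $K\cap U=\varnothing$.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(U)$. We show that $\chi u\mathbf 1_{\{x>0\}}\in H^1_0$; the other side is identical. Choose $\tilde\chi\in C_c^\infty(U)$ equal to $1$ near $\supp\chi$, and put $\tilde u=\tilde\chi u\mathbf 1_{\{x>0\}}$. We write $(\cdot,\cdot)_\alpha$ and $\|\cdot\|_\alpha$ for the scalar product and the norm of $L^2_\alpha=L^2((0,\infty)\times\R^{n-1},x^{-\alpha}dx\,dy)$. We write $|w(x)|_2$ for the norm of $w(x,\cdot)$ in $L^2(\R^{n-1})$, and $\partial$ for the Euclidean gradient. Constants are independent of the parameters $h,\eps\in(0,1)$ introduced below.

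\emph{Step 1: the mollifier.} Let $\sigma=1$ if $\alpha\ge1$ and $\sigma=-1$ if $\alpha\le-3$. Set
\[
P=1+h(\sigma\partial_x+\Lambda),\qquad v(x,\cdot)=\frac1h\int_0^\infty e^{-s(1/h+\Lambda)}\,\tilde u(x-\sigma s,\cdot)\,ds\quad(x>0).
\]
Then $v$ is a smooth function of $x>0$ with values in every Sobolev space of $\R^{n-1}$, and $Pv=\tilde u$.

Translation by $\sigma s$, $s>0$, is a contraction of $L^2((0,\infty),x^{-\alpha}dx)$. Taking the Fourier transform in $y$, we get $\|(1+h\Lambda)v\|_\alpha\le\|\tilde u\|_\alpha$, and the equation $Pv=\tilde u$ then bounds $h\partial_xv$. Moreover, $h|v(x)|_2$ is at most $\int_0^x|\tilde u(s)|_2\,ds$ if $\sigma=1$, and at most $\int_x^\infty|\tilde u(s)|_2\,ds$ if $\sigma=-1$. By the one-dimensional Hardy inequalities, $h\|v/x\|_\alpha\le\frac{2}{|1+\alpha|}\|\tilde u\|_\alpha$. Altogether,
\begin{equation}\label{eq:v}
\|v\|_\alpha+h\|\partial v\|_\alpha+h\|v/x\|_\alpha\le C .
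\end{equation}

Let $\eta=\eta_0(x/\eps)$, where $\eta_0$ is smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $0\le\eta'\le C/x$. By \eqref{eq:v}, the functions $\eta\chi v\in C_c^\infty(M)$ converge to $\chi v$ in the norm of $H^1_0$ as $\eps\to0$. Hence $\chi v\in H^1_0$. Also, $\tilde u-v=h(\sigma\partial_x+\Lambda)v$ tends to zero in the sense of distributions as $h\to0$. It therefore suffices to bound, uniformly in $h$, the $L^2_\alpha$ norms of
\[
w_i=Y_iv,\qquad\text{where }Y_i=\chi e^{\varphi}X_i .
\]
For fixed $h$ these norms are finite. The fields $Y_i$ are Lipschitz with compact support, so Calder\'on's theorem and \eqref{eq:v} give
\begin{equation}\label{eq:comm}
Y_iu=Pw_i-r_i,\qquad r_i=[P,Y_i]v,\qquad\|r_i\|_\alpha\le Ch\|\partial v\|_\alpha\le C .
\end{equation}

\emph{Step 2: positivity.} We claim that, for fixed $h$,
\begin{equation}\label{eq:pos}
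\liminf_{\eps\to0}\,(Pw_i,\eta w_i)_\alpha\ge\|w_i\|_\alpha^2 .
\end{equation}
Since $\Lambda\ge0$, an integration by parts in $x$ gives
\[
(Pw_i,\eta w_i)_\alpha\ge(w_i,\eta w_i)_\alpha+\frac{h\sigma\alpha}{2}\,(w_i,\eta w_i/x)_\alpha-\frac{h\sigma}{2}\,(w_i,\eta'w_i)_\alpha .
\]
The second term is non-negative. If $\sigma=-1$ so is the third, and the claim follows.

Let $\sigma=1$. Using $\Lambda\ge0$ again, we have $h\frac{d}{dx}|w_i(x)|_2\le|Pw_i(x)|_2$ for almost every $x$. Since $w_i\in L^2_\alpha$ and $\alpha\ge1$, we also have $\liminf_{x\to0}|w_i(x)|_2=0$. Hence
\[
h^2|w_i(x)|_2^2\le\Big(\int_0^x|Pw_i(s)|_2\,ds\Big)^2\le\frac{x^\alpha}{\alpha}\int_0^x s^{1-\alpha}|Pw_i(s)|_2^2\,ds .
\]
The last integral converges by \eqref{eq:apriori} and \eqref{eq:comm}. Thus $x^{-\alpha}|w_i(x)|_2^2\to0$ as $x\to0$. So $(w_i,\eta'w_i)_\alpha\to0$, which proves \eqref{eq:pos}.

\emph{Step 3: the energy estimate.} Test \eqref{eq:def} with $\eta\chi^2v$. In terms of the Lipschitz functions $b_i=2e^\varphi X_i\chi$, the result is
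\begin{equation}\label{eq:energy}
\sum_i(Y_iu,\eta w_i)_\alpha=-\sum_i(Y_iu,\eta b_iv)_\alpha-\int\eta\chi^2uv\,d\omega-\int\eta'\chi^2v\,\nabla x\cdot\nabla u\,d\omega .
\end{equation}
The last integral tends to zero with $\eps$, because $v/x$ and $\chi|\nabla x||\nabla u|$ are square integrable. The one before it is bounded by $C$. The formal adjoint of $P$ in $L^2_\alpha$ is $P^*=1+h(-\sigma\partial_x+\sigma\alpha/x+\Lambda)$, and $\|P^*(\eta b_iv)\|_\alpha\le C$ by \eqref{eq:v}. Therefore \eqref{eq:comm} gives
\[
|(Y_iu,\eta b_iv)_\alpha|\le|(w_i,P^*(\eta b_iv))_\alpha|+C\le C\|w_i\|_\alpha+C .
\]
On the left of \eqref{eq:energy} we use \eqref{eq:comm} and \eqref{eq:pos}. Letting $\eps\to0$, we find
\[
\sum_i\|w_i\|_\alpha^2\le C\sum_i\|w_i\|_\alpha+C .
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Assume the condition on the order. By Proposition~\ref{prop:char}, $K$ does not meet the components of $\sing$ on which $\alpha\notin(-3,1)$. Any other component consists of characteristic points, so $|\nabla x|\le C|x|$ near it. There Lemma~\ref{lem:agmon} applies with $\rho=|x|$, since $W$ is bounded. Hence $K=\varnothing$, and $u=0$ by Lemma~\ref{lem:cacc}.

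Conversely, let $\alpha\in(-3,1)$ at a non-characteristic point $q$. We construct a non-zero solution of \eqref{eq:def}. Put $\beta=1$ if $\alpha\ne-1$, and $\beta=1/2$ if $\alpha=-1$. On a small neighborhood $U\subset\{|x|<1/2\}$ of $q$ we have
\begin{equation}\label{eq:hardybeta}
\big\||x|^{-\beta}w\big\|\le C\|\nabla w\|,\qquad w\in C_c^\infty(U\cap M).
\end{equation}
This follows from \eqref{eq:hardyx} if $\alpha\ne-1$, and from \eqref{eq:ground} with $g=1-|x|$ if $\alpha=-1$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $q$, and set
\[
\phi=\chi\,\phi_0(x)\mathbf 1_{\{x>0\}},\qquad
\phi_0(x)=\begin{cases}1&\text{if }-1<\alpha<1,\\ \log x&\text{if }\alpha=-1,\\ x^{1+\alpha}&\text{if }-3<\alpha<-1.\end{cases}
\]
Then $\phi\in L^2$. Since $\phi_0''=\alpha\phi_0'/x$, formula \eqref{eq:deltax} gives $|\phi-\Delta\phi|\le C|\phi_0|/x$ for $x>0$. Hence $|x|^\beta(\phi-\Delta\phi)\in L^2$.

By \eqref{eq:hardybeta}, the function $\phi-\Delta\phi$ defines a continuous functional on $H^1_0$. So there is $w\in H^1_0$ with $w-\Delta w=\phi-\Delta\phi$, and $\phi-w$ solves \eqref{eq:def}. This solution is not zero, because $\phi\notin H^1_0$. Indeed, if $\alpha\ne-1$ then $\phi/x\notin L^2$, which \eqref{eq:hardybeta} excludes for an element of $H^1_0$. If $\alpha=-1$ then $\nabla\phi\notin L^2$.
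\end{proof}

\subsection{Proof of Theorem~\ref{thm:surf}}\label{sec:surf}

The three cases have a common local description, proved in Appendix~\ref{app:normal}.

\begin{lem}\label{lem:normal}
Under the assumptions of Theorem~\ref{thm:surf}, each point of $\sing$ has a chart in which
\[
|\nabla w|^2=(\partial_xw)^2+a^2(\partial_yw)^2,\qquad d\omega=a^{-1}dx\,dy,\qquad a=F^{\alpha/2}.
\]
Here $\alpha\ge1$, and $F$ is a finite sum of squares of smooth functions whose zeros, as zeros of $F$, have finite order in $x$. At each zero $q$ of $F$ one of the following holds:
\begin{enumerate}
\item[(a)] $F=f^2$ near $q$, with $f$ smooth and $df(q)\ne0$;
\item[(b)] all derivatives of $F$ of order at most three vanish at $q$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
By Lemma~\ref{lem:cacc}, it suffices to show that $K$ does not meet such a chart. The function $a$ is locally Lipschitz. At points of type (a) the area has order $\alpha\ge1$, so by Proposition~\ref{prop:char} all points of $K$ in the chart are of type (b).

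\emph{Step 1: $K$ lies on a curve.} Suppose that $K$ meets the chart. Among its points in the chart, choose one where the order $k$ of $F$ in the variable $x$ is least, and take it as the origin. Then $k\ge4$, and $\partial_x^kF\ne0$ near the origin. So all nearby points of $K$ have order exactly $k$, and they lie on the smooth curve $\{\partial_x^{k-1}F=0\}=\{x=\gamma(y)\}$.

From now on we use the coordinates $\xi=x-\gamma(y)$ and $y$. In them the frame is $\partial_\xi$, $a(\partial_y-\gamma'\partial_\xi)$, and $d\omega=a^{-1}d\xi\,dy$. Near the origin $K=\{0\}\times E$, with $E\subset\R$ compact and $0\in E$. On $U=\{|\xi|<\delta,\ |y|<\delta\}$ define
\[
d(y)=\dist(y,E),\qquad t(\xi,y)=\int_0^\xi a(s,y)\,ds,\qquad r=|t|+d,\qquad\rho=r^{1/3}.
\]
For the Grushin plane, $(t,y)$ are the usual conformal coordinates. We show that $\rho$ satisfies the assumptions of Lemma~\ref{lem:agmon} when $\delta$ is small, which is a contradiction. Constants below do not depend on $\delta$.

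\emph{Step 2: $\nabla\rho$ is bounded.} The function $r$ is Lipschitz, and $|\partial_yt|\le C|\xi|$. Let $y'\in E$ be a point nearest to $y$. Taylor's formula at $(0,y')$ and property (b) give
\begin{equation}\label{eq:asmall}
a(\xi,y)\le C\big(\xi^2+d(y)^2\big).
\end{equation}
Moreover, $a(\xi,y')$ is comparable to $|\xi|^\mu$, uniformly in $y'$, where $\mu=k\alpha/2\ge2$. It follows that $r$ vanishes exactly on $K\cap U$. It also follows that $a(\xi,y')\le C|t(\xi,y')|^{\mu/(\mu+1)}\le C|t(\xi,y')|^{2/3}$. Replacing $y'$ by $y$ changes $a$ and $t$ by at most $Cd$, so $a\le Cr^{2/3}$. Finally, $|\partial_\xi r|=a$ and $|\partial_yr|\le1+C\delta$ almost everywhere. Hence
\begin{equation}\label{eq:W}
W^2=\frac{|\nabla r|^2}{9r^2}\le\frac{2+C\delta}{9}\,\frac{a^2}{r^2},\qquad|\nabla\rho|=\rho W\le C .
\end{equation}

\emph{Step 3: the Hardy inequality.} Let $w\in C_c^\infty(U\cap M)$ and fix $y$, which we omit from the notation. Expand $\int_0^\delta(\partial_\xi w-\frac{a}{2r}w)^2a^{-1}d\xi\ge0$ and integrate by parts, using $\partial_\xi r=a$. This gives
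\begin{equation}\label{eq:line}
\frac14\int_0^\delta\frac{a^2}{r^2}\,w^2\,\frac{d\xi}{a}\le\int_0^\delta(\partial_\xi w)^2\,\frac{d\xi}{a}+\frac{w(0)^2}{2d}.
\end{equation}
If $d=0$, then $w$ vanishes near $\xi=0$ and the last term is absent. Otherwise $0<d<\delta$, and $a\le Cd^2$ on $(0,d)$ by \eqref{eq:asmall}. For $0<s<d$, the Cauchy--Schwarz inequality yields
\[
w(0)^2\le2w(s)^2+Cd^3\int_0^d(\partial_\xi w)^2\,\frac{d\xi}{a}.
\]
Averaging in $s$ and using $d^{-2}\le C/a$, we obtain
\[
\frac{w(0)^2}{d}\le C\int_0^dw^2\,\frac{d\xi}{a}+C\delta^2\int_0^d(\partial_\xi w)^2\,\frac{d\xi}{a}.
\]
We insert this in \eqref{eq:line}, add the same estimate for $\xi<0$, and integrate in $y$. By \eqref{eq:W},
\[
\int W^2w^2\,d\omega\le\Big(\frac89+C\delta\Big)\|\nabla w\|^2+C\|w\|^2 .
\]
Since $W^{3/2}\le W^2+1$, this implies \eqref{eq:hardy} for small $\delta$ and $c$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

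\subsection{Preliminaries}

It suffices to prove Theorem~\ref{thm:counter}(i) for $n=3,4$ and Theorem~\ref{thm:counter}(ii) for $n=3$. Indeed, a solution of \eqref{eq:def} remains one on the product with a flat torus. We begin with (i).

Let $n=2+k$ with $k\in\{1,2\}$, and let $N=\Tu^n$, where $\Tu=\R/2\pi\mathbb Z$. The coordinates are $(x,y,z,s)$, with $s$ absent if $n=3$, and near the origin we put $r^2=x^2+y^2$. Let $\lambda:\Tu\to\R$ be smooth and odd, equal to the identity on $[-1,1]$, positive on $(0,\pi)$, and with $\lambda'(\pi)\ne0$. Let $0\le\zeta\le1$ be a smooth radial function, supported in the unit ball and equal to $1$ near the origin. For $0<\eps\le1/2$ define
\[
X_1=\partial_x-\lambda(y)\partial_z,\qquad X_2=\partial_y+\lambda(x)\partial_z,
\]
and
\begin{align*}
X_3&=\lambda(x)\lambda(z)\partial_z, & X_4&=\lambda(x)\big(\eps\zeta r^2+1-\zeta\big)\partial_z &&\text{if }n=3,\\
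X_3&=\lambda(x)\partial_s, & X_4&=\big(\zeta\cdot(z^2+s^2+\eps^2r^4)+1-\zeta\big)\partial_z &&\text{if }n=4.
\end{align*}
These fields span the tangent space exactly outside $\sing=\{x=0\}\cup\{x=\pi\}$, and $X_1$ is transversal to $\sing$. Adding the brackets $[X_1,X_j]$ gives the whole tangent space everywhere; at the origin one uses $[X_1,X_2]=2\partial_z$. The map $(x,y)\mapsto(-x,-y)$ is an isometry that exchanges $M^+=\{0<x<\pi\}$ with the other component $M^-$ of $M$.

Writing $\lambda$ for $\lambda(x)$, the Riemannian volume has Lebesgue density $1/(|\lambda|H)$. Here $H$ is smooth and positive outside the origin, and
\[
H=(z^2+s^2+\eps^2r^4)^{k/2}\qquad\text{near the origin}.
\]
Thus, near the origin, $\omega$ is homogeneous of degree $1$ for the dilations $D_t(x,y,z,s)=(tx,ty,t^2z,t^2s)$. Let $\varrho$ be smooth and positive outside the origin, and equal to $(r^4+z^2+s^2)^{1/4}$ near it. When working in $\R^n$ we use this last formula everywhere. By homogeneity,
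\begin{equation}\label{eq:hom}
|\nabla\varrho|\le C,\qquad|\nabla\log H|\le\frac C\varrho,\qquad\int_{M^+\cap\{\lambda\ge\delta\varrho\}}\varrho^{-1/2}\,d\omega<\infty\quad\text{for all }\delta>0 .
\end{equation}
On $M^+$ we have $\Delta\lambda=\lambda''-(\lambda')^2/\lambda-\lambda'X_1\log H$, so $-\Delta\lambda/\lambda\ge c\lambda^{-2}-C\varrho^{-2}$. By \eqref{eq:ground},
\begin{equation}\label{eq:hardyex}
\|w/\lambda\|^2\le C\|\nabla w\|^2+C\|w/\varrho\|^2,\qquad w\in C_c^\infty(M^+).
\end{equation}

We shall build a positive solution of $\Delta u=u$ with a pole at the origin, as one builds a Martin kernel. The sources will be placed in the cone
\[
\Sigma=\big\{\min(x,y)\ge\tfrac23\varrho\big\}\subset\R^n .
\]
It has non-empty interior, and $\{x>0\}\setminus\Sigma$ is connected: from any of its points one can first increase $|z|$ and then move $y$ to $0$.

We need the following uniform Harnack inequality. Consider a sub-Riemannian structure on a compact manifold with a fixed smooth volume, and let $\kappa\ge1$. There are $R_0,C>0$ with this property. Let $B(q,2R)$ be a Carnot--Carath\'eodory ball with $R\le R_0$, on which the density of $\omega$ varies by a factor at most $\kappa$. Then every positive solution of $\Delta u=u$ on $B(q,2R)$ satisfies
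\begin{equation}\label{eq:harnack}
\sup_{B(q,R)}u\le C\inf_{B(q,R)}u .
\end{equation}
Indeed, volume doubling \cite{NSW} and the Poincar\'e inequality \cite{Jer} are stable under bounded changes of the density. They imply the parabolic Harnack inequality \cite{Stu}, which one applies to $e^tu$.

\begin{lem}\label{lem:harnack}
Let $O\subset\R^n$ be either $\{x>0\}$ or $\{x>0\}\setminus\Sigma$, and let $Q\subset O$ be compact. There are $t_0,C>0$ such that
\[
\max_{D_tQ}u\le C\min_{D_tQ}u,\qquad 0<t\le t_0,
\]
for every positive solution of $\Delta u=u$ on the intersection of $O$ with the unit ball.
\end{lem}

\begin{proof}
Near the origin the fields $X_1,\dots,X_{n-1}$ agree with polynomial fields that are homogeneous of degree $-1$ and bracket generating on $\R^n$. By the Chow--Rashevskii theorem, any two points of $Q$ are joined by a curve of bounded length, horizontal for these fields, inside a fixed compact set $Q'\subset O$. Its image under $D_t$ has length at most $Ct$.

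The fields $t(D_{1/t})_*X_i$, $1\le i\le4$, are locally bounded, uniformly for small $t$. So, for some $c>0$ and some compact $Q''\subset O$, the balls of radius $ct$ centered on $D_tQ'$ lie in $D_tQ''$. On this set the density of $\omega$ varies by a bounded factor. It remains to apply \eqref{eq:harnack} a bounded number of times.
\end{proof}

\subsection{Slow growth of positive supersolutions}

As $\eps\to0$, the volume concentrates on the plane $\{z=s=0\}$. This plane is ruled by horizontal rays through the origin. Along them the mass diverges, while the energy of a suitable cutoff around them stays bounded. We show that this prevents positive supersolutions from growing quickly.

On $\{x>0\}$ write $(x,y)=(r\cos\theta,r\sin\theta)$, and use the coordinates
\[
\ell=\log r,\qquad p=(p_1,\dots,p_k)=(z,s)/r^2,\qquad\vartheta=\theta-p_1 .
\]
Put $b=(|p|^2+\eps^2)^{1/2}$ and
\[
\cone=\{|\vartheta|\le1/4,\ |p|\le1/4\},\qquad\cone_t=\cone\cap\{t/e\le r\le t\}=D_t\cone_1 .
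\]
On $\cone$ we have $|\theta|\le1/2$, so $\cone\cap\Sigma=\varnothing$. Fix $r_0\le1$ such that $\zeta=1$ near $\cone\cap\{r\le r_0\}$. Let $E_1=\cos\theta\,X_1+\sin\theta\,X_2$ and $E_2=-\sin\theta\,X_1+\cos\theta\,X_2$. On $\cone\cap\{r\le r_0\}$, a direct computation gives
\begin{equation}\label{eq:polar}
rE_1=\partial_\ell+2p_1\partial_\vartheta-2p\cdot\partial_p,\qquad rE_2=\partial_{p_1},\qquad d\omega=\frac{r\,d\ell\,d\vartheta\,dp}{b^k\cos\theta}.
\end{equation}
If $n=4$, then $rX_3=\cos\theta\,\partial_{p_2}$. The remaining fields are multiples of $\partial_{p_1}-\partial_\vartheta$, with coefficients bounded by $b$.

\begin{prop}\label{prop:growth}
If $\eps$ is small enough, there is $C$ such that every smooth $u>0$ with $\Delta u\le u$ on $M^+$ satisfies
\[
\min_{\cone_t}u\le C\,t^{-1/4}\max_{\cone_{r_0}}u,\qquad 0<t\le r_0/e .
\]
\end{prop}

\begin{proof}
We combine Moser's logarithmic estimate with a divergence-free flow. In this proof $C_0$ denotes constants independent of $\eps$.

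Fix a non-zero function $a\in C_c^\infty((-1/4,1/4))$ with $a\ge0$. Fix also a smooth non-increasing function $\chi_0$ with $\chi_0(0)=1$ that vanishes on $[1/16,\infty)$. With $a=a(\vartheta)$ and $\chi=\chi_0(|p|^2)$, set
\[
A=\frac{a^2}{\cos\vartheta},\qquad B=\frac{\chi^2}{b^k},\qquad G=\int_{|p|^2}^\infty\frac{\chi_0(\tau)^2}{(\tau+\eps^2)^{k/2}}\,d\tau .
\]
Then $\partial_{p_1}G=-2p_1B$. On $\cone$ we have $0\le G\le\chi^2\int_{b^2}^1\tau^{-k/2}d\tau\le2\chi^2b^{1-k}$. Define
\[
\Phi=r\,a^2\chi^2,\qquad J=\frac{b^k\cos\theta}{r}\Big(AB\,(\partial_\ell+2p_1\partial_\vartheta)+A'G\,\partial_{p_1}\Big).
\]
By \eqref{eq:polar}, $\dive_\omega J=0$. The flux of $J$ through each level set of $r$ is $\Theta=\int AB\,d\vartheta\,dp$. Since $|p|^{-k}$ is not integrable near $0\in\R^k$, we have $\Theta\to\infty$ as $\eps\to0$.

Again by \eqref{eq:polar}, with the term in $X_3$ absent if $n=3$,
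\[
J=a^2\chi^2\,\frac{\cos\theta}{\cos\vartheta}\Big(E_1+2p_1E_2+\frac{2p_2}{\cos\theta}X_3\Big)+b^kGA'\cos\theta\,E_2 .
\]
We identify $J$ with the resulting vector of coefficients with respect to $X_1,\dots,X_4$. In this identification $E_1$ corresponds to $\nabla r$. We have $|\theta-\vartheta|\le b$ and $r|\nabla\vartheta|+r|\nabla\chi|\le C_0b$. So both $J$ and $\nabla\Phi$ differ from $a^2\chi^2\nabla r$ by at most $C_0a\chi b$. As $k\le2$, on $\{\Phi>0\}$ we get
\begin{equation}\label{eq:cost}
\frac{|J-\nabla\Phi|^2}{\Phi}\,d\omega\le C_0\,b^{2-k}\,d\ell\,d\vartheta\,dp\le C_0\,d\ell\,d\vartheta\,dp .
\end{equation}

Let $\eta(\ell)$ be the continuous function that equals $1$ on $[\log t,\log r_0-1]$, vanishes outside $[\log t-1,\log r_0]$, and is linear on the two remaining intervals. Put $\Psi=\eta^2\Phi$ and $L=\log u$. Since $\Delta L+|\nabla L|^2\le1$,
\[
\int\nabla\Psi\cdot\nabla L\,d\omega\ge\int\Psi|\nabla L|^2\,d\omega-\int\Psi\,d\omega .
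\]
Add $\int(\eta^2J-\nabla\Psi)\cdot\nabla L\,d\omega$ to both sides and complete the square. This gives
\[
\int\eta^2J\cdot\nabla L\,d\omega\ge-\int_{\{\Psi>0\}}\frac{|\eta^2J-\nabla\Psi|^2}{4\Psi}\,d\omega-\int\Psi\,d\omega\ge-C_0\log\frac1t-C .
\]
In the last step we used \eqref{eq:cost}, and the fact that $\int(\eta')^2\Phi r^{-2}d\omega$ and $\int\Psi\,d\omega$ are bounded independently of $t$. On the other hand, since $J$ is divergence free,
\[
\int\eta^2J\cdot\nabla L\,d\omega=-\int L\,(\eta^2)'AB\,d\ell\,d\vartheta\,dp\le\Theta\Big(\max_{\cone_{r_0}}L-\min_{\cone_t}L\Big).
\]
It suffices to choose $\eps$ so small that $\Theta\ge4C_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}[Proof of (i)]
Fix $\eps$ as in Proposition~\ref{prop:growth}. Let $f_j\in C_c^\infty(M^+)$ be non-negative and non-zero, with supports contained in $\Sigma$ and shrinking to the origin. Let $u_j\in H^1_0$ solve $u_j-\Delta u_j=f_j$ on $M^+$. The operator is elliptic on $M^+$, so $u_j$ is smooth and positive there. Rescaling $f_j$, we may assume that $\max_{\cone_{r_0}}u_j=1$. By the elliptic Harnack inequality, a subsequence converges locally uniformly on $M^+$ to a positive solution $u$ of $\Delta u=u$. We pass to this subsequence, and show that $u\in L^2$. All sets below are taken inside $M^+$.

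Let $0<\delta<1/2$. Apply Proposition~\ref{prop:growth} to $u_j$, and Lemma~\ref{lem:harnack} with $O=\{x>0\}\setminus\Sigma$ and $Q=\cone_1\cup\{\varrho=1,\ \delta\le x\le1/2\}$. Do the same for $u$, with $O=\{x>0\}$ and $Q=\cone_1\cup\{\varrho=1,\ x\ge\delta\}$. Together with the bounds on compact subsets of $M^+$, this gives
\begin{equation}\label{eq:pointwise}
u_j\le C_\delta\,\varrho^{-1/4}\ \text{ on }\{\delta\varrho\le\lambda\le\varrho/2\},\qquad u\le C_\delta\,\varrho^{-1/4}\ \text{ on }\{\lambda\ge\delta\varrho\}.
\end{equation}
By \eqref{eq:hom}, $u$ is square integrable on $\{\lambda\ge\delta\varrho\}$.

To treat the rest of $M^+$, let $\phi=(\varrho-2\lambda)_+$. The functions $\nabla\phi$ and $\phi/\varrho$ are bounded, and $\phi f_j=0$ for large $j$. Testing the equation with $\phi^2u_j$ gives $\|\nabla(\phi u_j)\|^2\le\int u_j^2|\nabla\phi|^2d\omega$. By approximation, \eqref{eq:hardyex} holds for $w=\phi u_j$. Hence
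\[
\Big(\frac1\delta-2\Big)^2\int_{\{\lambda<\delta\varrho\}}u_j^2\,d\omega\le\|\phi u_j/\lambda\|^2\le C\int_{\{\lambda\le\varrho/2\}}u_j^2\,d\omega,
\]
with $C$ independent of $\delta$ and $j$. All these integrals are finite. So, for a fixed small $\delta$,
\[
\int_{\{\lambda<\delta\varrho\}}u_j^2\,d\omega\le\int_{\{\delta\varrho\le\lambda\le\varrho/2\}}u_j^2\,d\omega .
\]
The right-hand side is bounded in $j$ by \eqref{eq:pointwise} and \eqref{eq:hom}. By Fatou's lemma, $u\in L^2(M^+,d\omega)$. Thus $\Delta$ is not essentially self-adjoint on $M^+$, and by symmetry it is not on $M^-$ either.

The deficiency spaces $\ker(\Delta^*\mp i)$ are direct sums of those of $M^+$ and $M^-$. These four summands have the same non-zero dimension. Choose a unitary map between the two deficiency spaces that exchanges the summands of $M^+$ and $M^-$. The Cayley transform of the corresponding self-adjoint extension does not preserve $L^2(M^+,d\omega)$. Hence neither does its unitary group.
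\end{proof}

\begin{proof}[Proof of (ii)]
Let $E\subset[0,1]\subset\Tu$ be the middle-thirds Cantor set. Define $g=0$ on $E$, and
\[
g(z)=\exp\Big(-\big((z-z_1)(z_2-z)\big)^{-1/8}\Big)
\]
on each component $(z_1,z_2)$ of $\Tu\setminus E$. Then $g$ is smooth and $g\le C\dist(\cdot,E)^2$. Moreover, $\int_\Tu\log(1/g)\,dz=C\sum(z_2-z_1)^{3/4}$ is finite, because $3^{3/4}>2$. On $\Tu^3$ consider the frame
\[
\partial_x,\quad\partial_y,\quad f\partial_z,\qquad f=\sin^2(x/2)+\sin^2(y/2)+g(z).
\]
Its singular set is $\sing=\{(0,0)\}\times E$. It is bracket generating, since $\partial_x^2f\ne0$ on $\sing$. The total volume $\int f^{-1}dx\,dy\,dz$ is at most $C\int_\Tu(1+\log(1/g))\,dz$, so it is finite. Hence the constant $1$ is in the domain of $\Delta^*$. The domain of the closure of $\Delta$ is contained in $H^1_0$, so it suffices to show that $1\notin H^1_0$.

Consider the curves $\gamma(r)=(r\cos\theta,r\sin\theta,z_0+vr^3)$, $0\le r\le1$, where $\theta\in\Tu$, $z_0\in E$ and $v\in[0,1]$. They start on $\sing$. Along them $f$ is comparable to $r^2$, so their speed is uniformly bounded. Let $\nu$ be the law of $\gamma(r)$ when $r,\theta,v$ are uniform and $z_0$ follows the Cantor measure $\mu$, all independently. With $\beta=\log2/\log3$, the Lebesgue density of $\nu$ is
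\[
\frac{\mu([z-r^3,z])}{2\pi r^4}\le Cr^{3\beta-4}.
\]
Thus $d\nu/d\omega\le Cr^{3\beta-2}$. Since $\beta>1/3$, we get $\|d\nu/d\omega\|^2\le C\int_0^1r^{3\beta-2}dr<\infty$.

For $w\in C_c^\infty(M)$ we have $\int_0^1w(\gamma(r))\,dr=\int_0^1(1-r)\frac{d}{dr}w(\gamma(r))\,dr$. Averaging over the curves, we find
\[
\Big|\int w\,d\nu\Big|\le C\int|\nabla w|\,d\nu\le C\|\nabla w\| .
\]
This inequality extends to $H^1_0$, and it fails for $w=1$.
\end{proof}

\appendix
\section{Normal form on surfaces}\label{app:normal}

The coordinates below are the standard ones, see \cite{ABS} for the almost-Riemannian case.

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
In case (iii) take $F=f^2$. Then (a) holds where $df\ne0$, and (b) holds where $df=0$.

In cases (i) and (ii) we take $\alpha=1$. The fields are bracket generating, so they do not all vanish at the given point. The method of characteristics, with zero data on a curve transversal to one of them, gives a smooth local solution $x$ of $|\nabla x|^2=1$. Let $y$ be a first integral, with $dy\ne0$, of the non-vanishing field $\sum_i(X_ix)X_i$. Then $(x,y)$ are coordinates and $\nabla x\cdot\nabla y=0$. This gives the stated form, with $F=\sum_if_i^2$ and $f_i=X_iy$.

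Suppose that $F(\cdot,y_0)$ vanishes to infinite order at $x_0$. Then so does every $f_i(\cdot,y_0)$. The smooth fields $c\,\partial_x+e\,\partial_y$ such that $e(\cdot,y_0)$ vanishes to infinite order at $x_0$ form a Lie algebra. It contains the $X_i$ and does not span the tangent plane at $(x_0,y_0)$, which is a contradiction. So the zeros of $F$ have finite order in $x$.

In case (i), $F$ is the determinant of the quadratic form $|\nabla w|^2$. Hence $F=f^2$, where $f$ is the determinant of a smooth local frame of two fields, and we conclude as in case (iii).

In case (ii), let $\psi$ be a smooth local defining function of $\sing$. Each $f_i$ vanishes on $\sing$, so $f_i=\psi h_i$ with $h_i$ smooth. If some $h_i(q)\ne0$, then (a) holds with $f=\psi(\sum_ih_i^2)^{1/2}$. Otherwise every $f_i$ vanishes to second order at $q$, and (b) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

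\bibitem{ABS} A. Agrachev, U. Boscain and M. Sigalotti, \emph{A Gauss--Bonnet-like formula on two-dimensional almost-Riemannian manifolds}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 801--822.

\bibitem{Bes} I. Beschastnyi, \emph{Closure of the Laplace--Beltrami operator on 2D almost-Riemannian manifolds and semi-Fredholm properties of differential operators on Lie manifolds}, arXiv:2104.07745.

\bibitem{BQ} I. Beschastnyi and H. Quan, \emph{Self-adjointness criteria and self-adjoint extensions of the Laplace--Beltrami operator on $\alpha$-Grushin manifolds}, arXiv:2305.08280.

\bibitem{BCGM} U. Boscain, G. Charlot, M. Gaye and P. Mason, \emph{Local properties of almost-Riemannian structures in dimension 3}, arXiv:1407.0610.

\bibitem{BL} U. Boscain and C. Laurent, \emph{The Laplace--Beltrami operator in almost-Riemannian geometry}, Ann. Inst. Fourier \textbf{63} (2013), 1739--1770.

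\bibitem{BP} U. Boscain and D. Prandi, \emph{Self-adjoint extensions and stochastic completeness of the Laplace--Beltrami operator on conic and anticonic surfaces}, J. Differential Equations \textbf{260} (2016), 3234--3269; arXiv:1305.5271.

\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{FPR} V. Franceschi, D. Prandi and L. Rizzi, \emph{On the essential self-adjointness of singular sub-Laplacians}, Potential Anal. \textbf{53} (2020), 89--112.

\bibitem{FPR2} V. Franceschi, D. Prandi and L. Rizzi, \emph{Recent results on the essential self-adjointness of sub-Laplacians, with some remarks on the presence of characteristic points}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{33} (2015--2016), 1--15.

\bibitem{Fri} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

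\bibitem{GMP} M. Gallone, A. Michelangeli and E. Pozzoli, \emph{On geometric quantum confinement in Grushin-type manifolds}, Z. Angew. Math. Phys. \textbf{70} (2019), 158.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{Jer} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{NN} G. Nenciu and I. Nenciu, \emph{On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\R^n$}, Ann. Henri Poincar\'e \textbf{10} (2009), 377--394.

\bibitem{PRS} D. Prandi, L. Rizzi and M. Seri, \emph{Quantum confinement on non-complete Riemannian manifolds}, J. Spectr. Theory \textbf{8} (2018), 1221--1280.

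\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II: Fourier analysis, self-adjointness}, Academic Press, 1975.

\bibitem{Str} R. S. Strichartz, \emph{Sub-Riemannian geometry}, J. Differential Geom. \textbf{24} (1986), 221--263.

\bibitem{Stu} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III: The parabolic Harnack inequality}, J. Math. Pures Appl. \textbf{75} (1996), 273--297.

\end{thebibliography}

\end{document}
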